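\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Countably determined measures and Martin's Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove from Martin's Maximum that if the space $P(K)$ of Radon probability measures on a compactum $K$ is countably tight, then every measure in $P(K)$ is countably determined. Earlier theorems of this kind gave only countable Maharam type. The main tool is a consequence of PFA that yields $\omega_1$-sequences with a prescribed limit, indexed by a club.

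We also construct from CH a compactum $K$ such that $P(K^\omega)$ is Fr\'echet--Urysohn, although $K$ carries a measure that is not countably determined. Together, these results show that a problem of Plebanek and Sobota is undecidable in ZFC, relative to the consistency of a supercompact cardinal.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{compactum} we mean a compact Hausdorff space. For a compactum $K$, we write $P(K)$ for the compactum of Radon probability measures on $K$ with the weak$^*$ topology. A measure $\mu\in P(K)$ has \emph{countable type} if $L_1(\mu)$ is separable. It is \emph{countably determined} if there is a countable family $\mc C$ of closed sets such that
$$\mu(U)=\sup\{\mu(C): C\in\mc C,\ C\subs U\}$$
for every open $U\subs K$. The second property implies the first.

A transfinite sequence is \emph{free} if each of its initial segments and the complementary final segment have disjoint closures. We often use two facts from \cite{Ju}: a compactum is countably tight iff it has no uncountable free sequence, and in a compactum character equals pseudocharacter. For MA and PFA we refer to \cite{Ku}.

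Plebanek and Sobota \cite[Section 5]{PS} asked the following. \emph{If $P(K)$, or $P(K^\omega)$, is Fr\'echet--Urysohn, must every $\mu\in P(K)$ be countably determined?} Our main result, Theorem \ref{tm:main}, says that under Martin's Maximum (MM) the answer is yes, and that countable tightness of $P(K)$ already suffices. Theorem \ref{tm:CH} says that under CH the answer to both versions is no.

The background of the question is Pol's study \cite{Po} of countable tightness in $P(K)$. Marciszewski and Plebanek \cite{MP} obtained countable determination for compacta consisting of functions on a Polish space with countably many discontinuities. For arbitrary compacta, the known tightness theorems stop at countable type. Fremlin \cite{Fr} proved from MA$(\omega_1)$ that a compactum carrying a measure of uncountable type maps onto $[0,1]^{\omega_1}$, and so is not countably tight. Plebanek and Sobota \cite{PS} proved in ZFC that all measures on $K$ have countable type if $P(K\times K)$ is countably tight.

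On the negative side, Koszmider and Silber \cite{KS} built from $\lozenge$ a compactum $K$ that carries a measure of uncountable type and has $P(K)$ countably tight. By the result just quoted, $P(K^\omega)$ is not countably tight for that space. Also, under MA there is a compactum that does not map onto $[0,1]^{\omega_1}$ but carries a measure that is not countably determined \cite{BP}. So Fremlin's theorem itself cannot be strengthened to countable determination.

Part of our argument resembles one of Dow and Juh\'asz \cite{DJ}. Given a point that no small family of neighbourhoods isolates, they first try to build a free sequence in ZFC. If that fails, a $\sigma$-directed family of separable closed sets remains, and they force along it with finite $\in$-chains of countable models, each model carrying a canonically chosen point. We use the same ZFC construction in Lemma \ref{lm:dich} and borrow their set-up of chains of models in Theorem \ref{tm:PFA}.

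The closest earlier result to Theorem \ref{tm:PFA} is that of Dow and Hart \cite{DH}: under PFA, a compactum that is not first countable contains a non-trivial convergent $\omega_1$-sequence. From them we take a division into two cases and the use of Luzin-type families, in the manner of Todor\v cevi\'c \cite{To}, to certify convergence. We need more control than their theorem gives. The limit is prescribed, the index set is a club, and the $\alpha$th term avoids a prescribed closed set. This control lets us combine $\omega_2$ such sequences of measures, by Chang's Conjecture, into a free sequence in $K$.

\section{Some ZFC results}

The following is a special case of \cite[Lemma 2.1]{JSSz}, which is also the starting point of \cite{DJ}.

\begin{lemma}\label{lm:free}
Let $\kappa$ be an infinite cardinal, and let $\mc W$ be a family of proper open subsets of a space $X$ that is closed under unions of fewer than $\kappa$ members. If the closure of each set in $[X]^{<\kappa}$ is included in a member of $\mc W$, then $X$ has a free sequence of length $\kappa$.
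\end{lemma}

\begin{lemma}\label{lm:dich}
Let $X$ be a countably tight compactum and $\chi(z,X)>\omega_1$. Then one of the following holds.
\begin{enumerate}[(i)]
\item There is a countable $D\subs X\setm\{z\}$ with $z\in\overline D$ and $\chi(z,\overline D)>\omega_1$.
\item There is $L\subs X\setm\{z\}$ of size $\omega_2$ such that $L\setm U$ is countable for every neighbourhood $U$ of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails. Put $X'=X\setm\{z\}$, and let $\mc W$ consist of the open subsets of $X'$ that are unions of at most $\omega_1$ compact sets. Then $X'\notin\mc W$, and each compact subset of $X'$ is included in a member of $\mc W$.

If $S\in[X']^{\le\omega_1}$, then by countable tightness $\overline S\setm\{z\}$ is the union of at most $\omega_1$ sets $\overline D\setm\{z\}$ with $D\subs S$ countable. Each of these is a union of at most $\omega_1$ compact sets. So Lemma \ref{lm:free} applies to $X'$ with $\kappa=\omega_2$, and gives a free sequence in $X'$ whose range $L$ has size $\omega_2$. If $U$ is an open neighbourhood of $z$, then the subsequence with range $L\setm U$ is free in $X$, hence countable.
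\end{proof}

For the rest of this section, fix a compactum $K$ and a measure $\mu\in P(K)$ of countable type. The diagonal product of countably many continuous functions dense in $L_1(\mu)$ is a continuous map $\pi$ from $K$ to a metrizable compactum $Z$. For each $f\in C(K)$ there is then a bounded Borel function $\hat f$ on $Z$ such that $f=\hat f\circ\pi$ holds $\mu$-a.e. Let $m=\pi[\mu]$ be the image measure, and let
$$P_m=\{\nu\in P(K):\pi[\nu]=m\}.$$

\begin{definition}
\begin{enumerate}[(a)]
\item A measure $\nu\in P_m$ \emph{fixes} $f\in C(K)$ if $f=\hat f\circ\pi$ holds $\nu$-a.e.
\item For a Borel set $B\subs Z$, let $S(B)$ be the support of the restriction of $\mu$ to $\pi^{-1}B$.
\item For a family $\mc A$ of closed subsets of $Z$, let
$$Y(\mc A)=\{\nu\in P_m:\nu(S(A))\ge m(A)\text{ for all }A\in\mc A\}.$$
\end{enumerate}
\end{definition}

The set $Y(\mc A)$ is closed and contains $\mu$. If $\nu\in Y(\mc A)$ and $A\in\mc A$, then $\nu(\pi^{-1}A\setm S(A))=0$, because $S(A)\subs\pi^{-1}A$.

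Approximating $\hat f$ in $L_1(m)$ by continuous functions shows that
$$\nu\mapsto\int|f-\hat f\circ\pi|\,d\nu$$
is continuous on $P_m$. So the measures fixing $f$ form a closed $G_\delta$-subset of $P_m$ containing $\mu$. If $\nu$ fixes $f$, then $\int f\,d\nu=\int f\,d\mu$. Hence only $\mu$ fixes all of $C(K)$.

\begin{lemma}\label{lm:cd}
If $Y(\mc B)=\{\mu\}$ for some countable family $\mc B$ of closed subsets of $Z$, then $\mu$ is countably determined.
\end{lemma}

\begin{proof}
Enlarge $\mc B$ so that each closed subset of $Z$ is the intersection of a decreasing sequence from $\mc B$. Let $\mc C$ consist of the sets $S(A)$ with $A$ in the algebra generated by $\mc B$. Fix an open $U\subs K$ and put $c=\sup\{\mu(C):C\in\mc C,\ C\subs U\}$.

For each non-null atom $A$ of the algebra generated by the first $n$ members of $\mc B$, pick $x_A\in S(A)$, outside $U$ if possible. Put $\nu_n=\sum_A m(A)\delta_{x_A}$. If $A^*$ is the union of the non-null atoms with $S(A)\subs U$, then $S(A^*)\subs U$, and therefore
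$$\nu_n(U)=m(A^*)\le\mu(S(A^*))\le c.$$
Also, for each $B\in\mc B$ we have $\nu_n(S(B))\ge m(B)$ for all large $n$.

A cluster point $\nu$ of $\langle\nu_n\rangle$ thus satisfies $\nu(U)\le c$ and $\nu(S(B))\ge m(B)$ for all $B\in\mc B$. It follows that $\pi[\nu]\ge m$ on all closed sets, so $\pi[\nu]=m$. Consequently $\nu=\mu$ and $\mu(U)\le c$.
\end{proof}

Call $\langle f,B\rangle$ a \emph{witness} for $\nu\in P_m$ if $f\in C(K)$, the set $B\subs Z$ is closed, $m(B)>0$, $\hat f<0$ on $B$, and
$$\nu(\{f>1\}\cap\pi^{-1}B')>0\quad\text{for all Borel $B'\subs B$ with }m(B')>0.$$
If $\nu$ does not fix $g$, then it has a witness with $f=ag+b$ for some reals $a,b$. Indeed, choose $a,b$ so that $\nu(\{f>1\}\cap\pi^{-1}\{\hat f<0\})>0$. The measure $B'\mapsto\nu(\{f>1\}\cap\pi^{-1}B')$ is dominated by $m$. Take a closed non-null $B\subs\{\hat f<0\}$ on which its density is positive.

The next lemma is our source of free sequences in $K$. In it, $B_t=\bigcap_{i\in t}B_i$ and $B_\emptyset=Z$.

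\begin{lemma}\label{lm:seq}
Suppose that $\nu_i\in P_m$ has a witness $\langle f_i,B_i\rangle$ for each $i<\omega_1$, and that
\begin{enumerate}[(a)]
\item $\nu_i$ fixes $f_j$ whenever $i<j$;
\item $\nu_i\in Y(\{B_t\})$ for every finite $t\subs i$;
\item $m(B_t)>0$ for every finite $t\subs\omega_1$.
\end{enumerate}
Then $K$ has an uncountable free sequence.
\end{lemma}

\begin{proof}
For finite $s\subs\omega_1$ put $O_s=\bigcap_{j\in s}\{f_j>1\}$, with $O_\emptyset=K$. We show by induction on $|s|$ that
\begin{equation}\label{eq:pattern}
\mu(\pi^{-1}B_t\cap O_s)>0
\end{equation}
whenever $t$ is finite and lies entirely below $s$. For $s=\emptyset$ this is (c).

Otherwise let $i=\min s$ and $s'=s\setm\{i\}$. By the inductive hypothesis for $t\cup\{i\}$ and $s'$, the set
$$B'=B_t\cap B_i\cap\bigcap_{j\in s'}\{\hat f_j>1\}$$
is not $m$-null. Hence $\nu_i(\{f_i>1\}\cap\pi^{-1}B')>0$. Now $\nu_i$-almost every point of $\pi^{-1}B'$ lies in $O_{s'}$ by (a), and in $S(B_t)$ by (b). So the open set $O_s$ meets $S(B_t)$, which gives \eqref{eq:pattern}.

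We have $f_j<0$ $\mu$-a.e.\ on $\pi^{-1}B_j$. So \eqref{eq:pattern} and compactness yield points $x_i\in K$ with $f_j(x_i)\le0$ for $j\le i$ and $f_j(x_i)\ge1$ for $j>i$. Then $f_j$ separates $\{x_i:i<j\}$ from $\{x_i:i\ge j\}$.
\end{proof}

\section{Consequences of PFA and MM}

We begin with a purely topological theorem. A sequence indexed by an uncountable subset of $\omega_1$ \emph{converges} to $z$ if each neighbourhood of $z$ contains all but countably many of its terms.

\begin{theorem}\label{tm:PFA}
Assume PFA. Let $X$ be a countably tight compactum with $\chi(z,X)>\omega_1$. Let $\langle T_\alpha:\alpha<\omega_1\rangle$ be closed sets containing $z$ such that $\{\alpha:x\in T_\alpha\}$ is non-stationary for every $x\ne z$. Then there are a club $C\subs\omega_1$ and points $y_\alpha\in X\setm T_\alpha$, for $\alpha\in C$, that converge to $z$.
\end{theorem}

\begin{proof}
Suppose first that $L$ is as in Lemma \ref{lm:dich}(ii). Some point of $L$ lies in every $T_\alpha$ with $|L\setm T_\alpha|\le\omega_1$, so these $\alpha$ form a non-stationary set. On a club avoiding this set, pick distinct $y_\alpha\in L\setm T_\alpha$. These points are as required.

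By Lemma \ref{lm:dich}, we may now assume that $X$ has a countable dense set that omits $z$. We identify this set with $\omega$. Let $\mc V$ be the filter of traces on $\omega$ of the neighbourhoods of $z$. For $u\subs\mc P(\omega)$, let $R(u)$ be the intersection of the closures of all members of the filter generated by $u$ and the cofinite sets. A \emph{pseudo-intersection} of $u$ is an infinite set almost included in every member of $u$. We shall use the following fact.
\begin{itemize}
\item[$(*)$] If $|u|\le\omega_1$, then the limits of the convergent pseudo-intersections of $u$ form a dense subset of $R(u)$.
\end{itemize}
Indeed, if an open set $V$ meets $R(u)$, then $u\cup\{V\cap\omega\}$ has a pseudo-intersection, as $\mathfrak p>\omega_1$. By Balogh's theorem \cite{Ba}, countably tight compacta are sequential under PFA, hence sequentially compact. So this pseudo-intersection has a convergent infinite subset, whose limit lies in $\overline V\cap R(u)$.

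We define a filter $\mc G$ according to two cases.

\smallskip
\emph{Case 1.} There is an ultrafilter $\mc U\supset\mc V$ such that $R(u)\ne\{z\}$ for all $u\in[\mc U]^{\le\omega_1}$. Let $\mc G$ be such an ultrafilter.

\emph{Case 2.} There is no such ultrafilter. Let $\mc G=\mc V$.
\smallskip

In either case, $R(u)$ contains $z$ and some other point for each $u\in[\mc G]^{\le\omega_1}$. In Case 2 this follows from $\chi(z,X)>\omega_1$, because $R(\{U\cap\omega:U\in\mc O\})$ includes $\bigcap\mc O\setm\omega$ for any family $\mc O$ of open sets.

Let $\Sigma$ be the set of those $\alpha$ for which some countable $u_\alpha\subs\mc G$ satisfies $R(u_\alpha)\subs T_\alpha$. A point of $R(\bigcup_{\alpha\in\Sigma}u_\alpha)\setm\{z\}$ shows that $\Sigma$ is non-stationary. Fix a club $C_0$ disjoint from $\Sigma$.

A \emph{code} is a pair $h=\langle a_h,\langle Q_{h,k}:k<\omega\rangle\rangle$, where $a_h$ and the $Q_{h,k}$ are infinite subsets of $\omega$ such that
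\begin{itemize}
\item $a_h$ converges to a point, denoted by $y_h$;
\item every neighbourhood of $z$ almost includes some $Q_{h,k}$.
\end{itemize}
We say that a code $g$ \emph{$n$-meets} $h$ if $a_g\cap Q_{h,k}\not\subs n$ for all $k\le n$.

Fix a well-ordering of the codes and a large regular cardinal $\kappa$. Following \cite{DJ}, call $N$ \emph{suitable} if it is a countable elementary submodel of $H(\kappa)$ containing the space $X$, the point $z$, $\langle T_\alpha\rangle$, $\mc G$, $C_0$ and this well-ordering. Write $\delta_N=N\cap\omega_1$, and note that $\delta_N\in C_0$.

\begin{lemma}\label{lm:code}
For each suitable $N$ there is a code $h$ with $y_h\notin T_{\delta_N}$ and the following property. If $H\in N$ is a set of codes, $h\in H$ and $n<\omega$, then some $g\in H$ $n$-meets $h$.
\end{lemma}

\begin{proof}
Put $u=\mc G\cap N$. By $(*)$ and $\delta_N\in C_0$, some pseudo-intersection $a$ of $u$ converges to a point outside $T_{\delta_N}$. We set $a_h=a$, and it remains to choose the sets $Q_k=Q_{h,k}$.

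\emph{Case 1.} By $(*)$ and countable tightness, there are convergent pseudo-intersections $Q_k$ of $u$ such that $z$ is in the closure of the set of their limits. These make $h$ a code.

Call a set $H$ of codes \emph{large} if for every countable $w\subs\mc G$ there is $g\in H$ such that $a_g$ is a pseudo-intersection of $w$. The sets that are not large form a $\sigma$-ideal. If $h\in H\in N$, then $H$ is large. Otherwise a counterexample $w$ could be found in $N$, and then $w\subs u$, contrary to the choice of $a$.

For $d\in\omega$ put $H_d=\{g\in H:d\in a_g\}$. If $H$ is large, then
$$c(H)=\{d:H_d\text{ is large}\}\in\mc G.$$
If not, then $c'=\omega\setm c(H)\in\mc G$, and the large set $\{g\in H:a_g\subs^*c'\}$ is covered by the countably many non-large sets $H_d$ with $d\in c'$.

Now let $h\in H\in N$. Then $c(H)\in u$, so we can pick $d_0\in Q_0\cap c(H)$ with $d_0\ge n$. The set $H_{d_0}$ is again large and belongs to $N$. So we can pick $d_1\in Q_1\cap c(H_{d_0})$ with $d_1\ge n$, and so on up to $d_n$. We end with a non-empty set of codes $g\in H$ satisfying $\{d_0,\dots,d_n\}\subs a_g$. Each of them $n$-meets $h$.

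\emph{Case 2.} Let $v=\{c\in N\cap\mc P(\omega):a\subs^*c\}$. If $c\in v$, then $z\in\overline c$, for otherwise $\omega\setm c\in u$. As $v$ is closed under finite intersections, $v\cup\mc V$ extends to an ultrafilter. By the case assumption, this ultrafilter has a subfamily $w$ with $|w|\le\omega_1$ and $R(w)=\{z\}$. Applying $(*)$ to $v\cup w$, we get a pseudo-intersection $b$ of $v$ that converges to $z$. Let $Q_k=b$ for all $k$.

If $h\in H\in N$, then $\bigcup_{g\in H}a_g\in v$. So some $d\in b$ with $d\ge n$ lies in $a_g$ for some $g\in H$, and this $g$ $n$-meets $h$.
\end{proof}

Let $h(N)$ be the least code satisfying Lemma \ref{lm:code}. If $M\in N$ are both suitable, then $h(M)\in N$ by elementarity.

The conditions of our partial order $\mathbb P$ are the triples $p=\langle\mc N_p,t_p,I_p\rangle$ such that
\begin{enumerate}[(P1)]
\item $\mc N_p$ is a finite $\in$-chain of suitable models;
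\item $t_p$ is a finite partial function from $\mc N_p\times\omega$ to $\omega$, and if $M\ne N$ and $t_p(M,n)=t_p(N,n)$, then one of $h(M),h(N)$ $n$-meets the other;
\item $I_p$ is a finite set of intervals $(\beta,\gamma]\subs\omega_1$, none of which contains any $\delta_N$ with $N\in\mc N_p$.
\end{enumerate}
They are ordered by coordinatewise reverse inclusion. The intervals serve to make the generic set closed, as in Baumgartner's forcing of a club with finite conditions.

\begin{lemma}
$\mathbb P$ is proper.
\end{lemma}

\begin{proof}
Let $\mc M$ be a countable elementary submodel of a large $H(\vartheta)$ containing all the objects defined so far. Then $N_0=\mc M\cap H(\kappa)$ is suitable. Any condition in $\mc M$ can be extended by adding $N_0$ to its chain. So it suffices to show the following: if $E\in\mc M$ is dense, $p\in E$ and $N_0\in\mc N_p$, then $p$ is compatible with some $r\in E\cap\mc M$.

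Write $\mc N_p\setm N_0=\{N_0\in N_1\in\dots\in N_j\}$ and $h_i=h(N_i)$. Let $p^-\in\mc M$ consist of $\mc N_p\cap N_0$, the corresponding restriction of $t_p$, and $I_p\cap N_0$. Choose $l$ so that $\operatorname{dom}t_p\subs\mc N_p\times l$ and all instances of (P2) for $p$ are verified by integers below $l$.

Call $r\in E$ a \emph{copy} if $r\le p^-$ and
\begin{itemize}
\item $\mc N_r$ consists of $\mc N_{p^-}$ followed by models $M_0\in\dots\in M_j$;
\item replacing each $N_i$ by $M_i$ turns $t_p$ into $t_r$;
\item $a_{h(M_i)}\cap l=a_{h_i}\cap l$ and $Q_{h(M_i),k}\cap l=Q_{h_i,k}\cap l$ for $i\le j$ and $k<l$.
\end{itemize}
The set of copies belongs to $\mc M$ and contains $p$. Let $\mc H_{j+1}$ be the set of tuples $\langle h(M_0),\dots,h(M_j)\rangle$ that arise from copies. Then $\mc H_{j+1}\in N_0$.

By downward recursion on $i\le j$, we define finite sets $e_i\subs\omega$ and sets $\mc H_i\in N_0$ of $i$-tuples with $\langle h_0,\dots,h_{i-1}\rangle\in\mc H_i$. Given $\mc H_{i+1}$, the set
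$$H=\{g:\langle h_0,\dots,h_{i-1},g\rangle\in\mc H_{i+1}\}$$
belongs to $N_i$ and contains $h_i$. So some $g\in H$ $l$-meets $h_i$. Choose a finite $e_i\subs a_g$ that meets $Q_{h_i,k}\setm l$ for each $k\le l$, and let
$$\mc H_i=\{s:s^\frown g'\in\mc H_{i+1}\text{ for some $g'$ with }e_i\subs a_{g'}\}.$$

In the end $\mc H_0\ne\emptyset$. This means that some copy $r$ satisfies $e_i\subs a_{h(M_i)}$ for all $i\le j$, and by elementarity we may take $r\in\mc M$. Thus $h(M_i)$ $l$-meets $h_i$ for every $i\le j$.

We check that the coordinatewise union of $r$ and $p$ is a condition. (P1) holds because $r\in N_0$. For (P3), note that the intervals and the ordinals $\delta_M$ of $r$ lie below $\delta_{N_0}$, while the intervals in $I_p\setm I_{p^-}$ lie above $\delta_{N_0}$.

For (P2), suppose that $t_r(M_i,n)=t_p(N_{i'},n)$, so that $n<l$. If $i=i'$, then $h(M_i)$ $n$-meets $h_i$. If $i\ne i'$, then $t_p(N_i,n)=t_p(N_{i'},n)$. The integers below $l$ that verify (P2) for $h_i$ and $h_{i'}$ then verify it for $h(M_i)$ and $h_{i'}$ as well.
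\end{proof}

For $0<\delta<\omega_1$ and $n<\omega$, let $E_{\delta,n}$ consist of those $p$ for which either $\delta\in\bigcup I_p$, or some $N\in\mc N_p$ has $\delta_N=\delta$ and $\langle N,n\rangle\in\operatorname{dom}t_p$. This set is dense. If $\delta=\delta_N$ for some $N\in\mc N_p$, give $\langle N,n\rangle$ an unused value, unless it already has a value. Otherwise add the interval $(\beta,\delta]$, where $\beta$ is the largest $\delta_N<\delta$ with $N\in\mc N_p$, or $0$ if there is none. The set of $p$ having a model $N$ with $\delta_N>\delta$ is also dense.

By PFA, some filter $G$ meets all these sets. Then
$$C=\{\delta_N:N\in\mc N_p,\ p\in G\}$$
is unbounded. It is also closed, since each non-zero $\delta\notin C$ lies in an interval $(\beta,\gamma]$ disjoint from $C$. Each $\delta\in C$ comes from a unique model $N^\delta$, and $t=\bigcup_{p\in G}t_p$ is defined at all pairs $\langle N^\delta,n\rangle$. Put $h^\delta=h(N^\delta)$ and $y_\delta=y_{h^\delta}$, so that $y_\delta\notin T_\delta$.

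Suppose that $U$ is an open neighbourhood of $z$ and $y_\delta\notin\overline U$ for uncountably many $\delta$. Then there are $k\le n<\omega$ such that uncountably many $\delta$ satisfy
$$a_{h^\delta}\cap U\subs n\quad\text{and}\quad Q_{h^\delta,k}\setm U\subs n.$$
Two of them, $\gamma$ and $\delta$, have $t(N^\gamma,n)=t(N^\delta,n)$. By (P2) and symmetry, we may assume that there is $d\ge n$ in $a_{h^\gamma}\cap Q_{h^\delta,k}$. But then $d\notin U$ and $d\in U$, a contradiction. As $X$ is regular, the points $y_\delta$ converge to $z$.
\end{proof}

To apply Theorem \ref{tm:PFA} to measures we need points of large character. We return to the notation of Section 2.

\begin{lemma}\label{lm:MA}
Assume MA$(\omega_1)$, and let $\mu\in P(K)$ have countable type.
\begin{enumerate}[(i)]
\item If $\langle B_i:i<\omega_1\rangle$ are closed non-null subsets of $Z$, then there is an uncountable $I\subs\omega_1$ with $m(B_t)>0$ for all finite $t\subs I$.
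\item If $\mu$ is not countably determined, then $\chi(\mu,Y(\mc A))>\omega_1$ for every family $\mc A$ of at most $\omega_1$ closed subsets of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le c<1$, the closed subsets of $Z$ of measure $>c$, ordered by inclusion, form a ccc poset, since $L_1(m)$ is separable. By MA$(\omega_1)$, each subset of this poset of size at most $\omega_1$ is a countable union of centered sets. Taking $c=0$ gives (i).

The intersection of a centered subset of this poset has measure at least $c$. Letting $c$ run through the rationals, we obtain the following. For any family $\mc A'$ of at most $\omega_1$ closed sets, there is a countable family $\mc B$ of closed sets with
$$m(A)=\sup\{m(B):B\in\mc B,\ B\subs A\}\quad\text{for all }A\in\mc A'.$$
In particular $Y(\mc B)\subs Y(\mc A')$. So in the situation of (ii), Lemma \ref{lm:cd} shows that $Y(\mc A')\ne\{\mu\}$ for all such $\mc A'$.

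Suppose nevertheless that $\chi(\mu,Y(\mc A))\le\omega_1$. Then there is $\Phi\subs C(K)$ of size at most $\omega_1$ such that $\mu$ is the only member of $Y(\mc A)$ that fixes all $f\in\Phi$. For $f\in\Phi$ and $n\ge1$, cover $m$-almost all of $Z$ by countably many closed sets $A$ on which $\hat f$ has oscillation at most $1/n$. Add all these sets to $\mc A$ to get $\mc A'$. Since $f[S(A)]\subs\overline{\hat f[A]}$, every $\nu\in Y(\mc A')$ fixes all $f\in\Phi$. Thus $Y(\mc A')=\{\mu\}$, a contradiction.
\end{proof}

We use Chang's Conjecture in the following form: for large regular $\vartheta$, every element of $H(\vartheta)$ belongs to an elementary submodel $M$ with $|M\cap\omega_2|=\omega_1$ and $M\cap\omega_1$ countable. MM implies both PFA and Chang's Conjecture, and it is consistent relative to a supercompact cardinal \cite{FMS}.

\begin{theorem}\label{tm:main}
Assume MM, or just PFA and Chang's Conjecture. If $K$ is a compactum and $P(K)$ is countably tight, then every $\mu\in P(K)$ is countably determined.
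\end{theorem}

\begin{proof}
As $K$ embeds in $P(K)$, it is countably tight, so it does not map onto $[0,1]^{\omega_1}$. By Fremlin's theorem \cite{Fr}, $\mu$ has countable type. We assume that $\mu$ is not countably determined, and find an uncountable free sequence in $K$.

By recursion on $\xi<\omega_2$ we choose a club $C_\xi\subs\omega_1$ and, for $\alpha\in C_\xi$, measures $\nu^\xi_\alpha\in P_m$ with witnesses $\langle f^\xi_\alpha,B^\xi_\alpha\rangle$, such that:
\begin{enumerate}[(1)]
\item $\langle\nu^\xi_\alpha:\alpha\in C_\xi\rangle$ converges to $\mu$;
\item $\nu^\xi_\alpha\in Y(\mc A_\xi)$, where $\mc A_\xi$ consists of $Z$ and all finite intersections of the sets $B^\eta_\beta$ with $\eta<\xi$ and $\beta\in C_\eta$;
\item if $\eta<\xi$, then $\nu^\eta_\alpha$ fixes $f^\xi_\alpha$ for all but countably many $\alpha\in C_\eta\cap C_\xi$.
\end{enumerate}

At stage $\xi>0$, write $\xi=\{\eta(i):i<\omega_1\}$. Let $\mc E_\alpha$ be the set of all $f\in C(K)$ that are fixed by $\nu^{\eta(i)}_\alpha$ whenever $i<\alpha$ and $\alpha\in C_{\eta(i)}$. For $\xi=0$ let $\mc E_\alpha=C(K)$.

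The measures fixing a given $f$ form a $G_\delta$-set in $P_m$ containing $\mu$. So by (1), for each $i$, the measure $\nu^{\eta(i)}_\alpha$ fixes $f$ for all sufficiently large $\alpha\in C_{\eta(i)}$. It follows that every $f\in C(K)$ belongs to $\mc E_\alpha$ for club many $\alpha$.

Let $X=Y(\mc A_\xi)$ and
$$T_\alpha=\{\nu\in X:\nu\text{ fixes every }f\in\mc E_\alpha\}.$$
Then $X$ is a countably tight compactum, and $\chi(\mu,X)>\omega_1$ by Lemma \ref{lm:MA}(ii). The sets $T_\alpha$ are closed and contain $\mu$. Each $\nu\in X\setm\{\mu\}$ fails to fix some $f$, and hence lies outside $T_\alpha$ for club many $\alpha$.

Theorem \ref{tm:PFA} now provides a club $C_\xi$ and measures $\nu^\xi_\alpha\in X\setm T_\alpha$ converging to $\mu$. Each $\nu^\xi_\alpha$ fails to fix some member of $\mc E_\alpha$, and $\mc E_\alpha$ is closed under the maps $g\mapsto ag+b$. So $\nu^\xi_\alpha$ has a witness with $f^\xi_\alpha\in\mc E_\alpha$. This gives (3) and completes the recursion.

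Take a model $M$ as in Chang's Conjecture that contains the whole construction, and let $\delta=M\cap\omega_1$. For $\eta<\xi$ in $M\cap\omega_2$ we have $\delta\in C_\eta\cap C_\xi$. The countable exceptional set in (3) belongs to $M$, so it is included in $\delta$. Hence $\nu^\eta_\delta$ fixes $f^\xi_\delta$.

By Lemma \ref{lm:MA}(i), there is an increasing sequence $\langle\xi(i):i<\omega_1\rangle$ in $M\cap\omega_2$ such that all finite intersections of the sets $B^{\xi(i)}_\delta$ are non-null. In view of (2), the measures $\nu^{\xi(i)}_\delta$ and their witnesses satisfy all the hypotheses of Lemma \ref{lm:seq}. So $K$ has an uncountable free sequence, contradicting its countable tightness.
\end{proof}

A Banach space has Corson's \emph{property (C)} if every family of closed convex sets with empty intersection has a countable subfamily with empty intersection. Under MA$(\omega_1)$, property (C) of $C(K)$ implies that $P(K)$ is countably tight \cite{FPR}. This gives the following.

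\begin{corollary}
Assume MM. If $C(K)$ has property (C), in particular if $C(K)$ is weakly Lindel\"of, then every $\mu\in P(K)$ is countably determined.
\end{corollary}

Our argument leaves two natural strengthenings of Theorem \ref{tm:main} undecided.

\begin{problem}
Does the conclusion of Theorem \ref{tm:main} follow from PFA alone?
\end{problem}

\begin{problem}
Under MM, is it enough to assume that $K$, rather than $P(K)$, is countably tight?
\end{problem}

\section{The CH case}

We now show that Theorem \ref{tm:main} fails under CH, even with the strongest hypothesis proposed in \cite{PS}. The example is an inverse limit of length $\omega_1$ of the kind familiar from CH constructions in measure theory. At each step we defeat one countable family of closed sets, while preserving countably many convergent sequences of measures.

\begin{theorem}\label{tm:CH}
Under CH there is a zero-dimensional compactum $K$ such that $P(K^\omega)$, and hence $P(K)$, is Fr\'echet--Urysohn, but some $\mu\in P(K)$ is not countably determined.
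\end{theorem}

\begin{proof}
We build closed sets $K_\xi\subs2^\omega\times2^\xi$ for $\xi\le\omega_1$, starting with $K_0=2^\omega$ and taking inverse limits at limit stages. At stage $\xi<\omega_1$ we choose an open set $O_\xi\subs K_\xi$ and let
$$K_{\xi+1}=\big((K_\xi\setm O_\xi)\times\{0\}\big)\cup\big(\overline{O_\xi}\times\{1\}\big).$$
The required space is $K=K_{\omega_1}$. We write $x\res\xi$ for the projection of $x$ to $K_\xi$, and $\rho(x)$ for its projection to $2^\omega$.

For $\eta\le\xi<\omega_1$, the \emph{lifting} of $x\in K_\eta$ to $K_\xi$ is the extension $x'$ of $x$ such that, for $\eta\le\zeta<\xi$, we have $x'(\zeta)=1$ iff $x'\res\zeta\in O_\zeta$. Lifting is a Borel map, and it acts coordinatewise on $K_\eta^\omega$. So measures on $K_\eta$ and on $K_\eta^\omega$ can be lifted to every later countable stage. These liftings are coherent, and therefore determine a lifting to stage $\omega_1$. Let $s_\xi:2^\omega\to K_\xi$ be the lifting map, let $\lambda$ be the usual measure on $2^\omega$, and let $\mu\in P(K)$ be the lifting of $\lambda$.

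Using CH, list as $\langle\mc D_\xi:\xi<\omega_1\rangle$ all countable families of Borel subsets of $2^\omega$ that contain $2^\omega$. Also list in type $\omega_1$, each one cofinally often, all triples $\langle\eta,\nu,\Lambda\rangle$ where $\eta<\omega_1$ and $\{\nu\}\cup\Lambda$ is a countable subset of $P((2^\omega\times2^\eta)^\omega)$.

Stage $\xi$ begins with the $\xi$th triple. Suppose that $\eta\le\xi$, that its measures are concentrated on $K_\eta^\omega$, and that, after lifting, $\nu\in\overline\Lambda$ in the metrizable space $P(K_\xi^\omega)$. Then we \emph{mark} a sequence from the lifted $\Lambda$ that converges to the lifted $\nu$. Otherwise nothing is marked at this stage.

Next we choose $O_\xi$ and a closed set $F_\xi\subs2^\omega$ with $\lambda(F_\xi)>0$ so that:
\begin{enumerate}[(1)]
\item $O_\xi\cap\rho^{-1}F_\xi=\emptyset$ and $\overline{O_\xi}\setm O_\xi\subs s_\xi[F_\xi]$;
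\item if $A\in\mc D_\xi$ and $\lambda(A\cap F_\xi)>0$, then $\lambda(A\cap s_\xi^{-1}O_\xi)>0$;
\item each sequence marked so far, lifted to $P(K_{\xi+1}^\omega)$, converges to the lifting of its limit.
\end{enumerate}
The convergence in (3) is automatically preserved at limit stages, including $\omega_1$, since each clopen set comes from an earlier stage.

To make these choices, let $\mathfrak D$ be the countable algebra generated by $\mc D_\xi$ and the sets $s_\xi^{-1}V$ with $V\subs K_\xi$ clopen. Remove from $2^\omega$ a non-null piece of each non-null member of $\mathfrak D$, the pieces having total measure less than $1$. By Lusin's theorem, the remainder includes a closed non-null set $F_\xi$ on which $s_\xi$ is continuous. Thus $s_\xi[F_\xi]$ is compact, and $\lambda(A\setm F_\xi)>0$ for every non-null $A\in\mathfrak D$.

Choose clopen sets $V_0\supset V_1\supset\cdots$ in $K_\xi$ with intersection $s_\xi[F_\xi]$. List as $\langle A_n:n<\omega\rangle$ the members of $\mc D_\xi$ that meet $F_\xi$ in a non-null set. For each marked sequence and each coordinate, the marginals of the sequence and of its limit, all lifted to stage $\xi$, form a countable compact subset of $P(K_\xi)$. There are countably many such sets. Let $\Gamma_n$ be the union of the first $n$ of them.

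The set $A_n\cap s_\xi^{-1}V_n\in\mathfrak D$ includes $A_n\cap F_\xi$, so it is non-null. Hence $A_n'=(A_n\cap s_\xi^{-1}V_n)\setm F_\xi$ is non-null as well. The image of $\lambda\res A_n'$ under $s_\xi$ is non-atomic and concentrated on the open set $V_n\setm\rho^{-1}F_\xi$. So its support has a point $x_n$ in this open set that is not an atom of any member of $\Gamma_n$. Since $\Gamma_n$ is compact, Dini's theorem gives a clopen set $U_n$ with
$$x_n\in U_n\subs V_n\setm\rho^{-1}F_\xi\quad\text{and}\quad\sigma(U_n)<2^{-n}\text{ for all }\sigma\in\Gamma_n.$$
Put $O_\xi=\bigcup_nU_n$. Then (1) and (2) hold.

For (3), let $W\subs K_{\xi+1}^\omega$ be clopen. Its preimage under lifting is a finite Boolean combination of clopen subsets of $K_\xi^\omega$ and sets $\{x:x_i\in O_\xi\}$. Replacing $O_\xi$ by $U_0\cup\dots\cup U_n$ makes this preimage clopen. The resulting change in measure tends to $0$ as $n\to\infty$, uniformly over the terms and the limit of any one marked sequence. This proves (3) and completes the construction.

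\smallskip
\emph{The measure $\mu$ is not countably determined.} If $W\subs K$ is the preimage of a Borel set $W'\subs K_\eta$ with $\eta<\omega_1$, put $W^*=s_\eta^{-1}W'$. This does not depend on $\eta$, it preserves Boolean operations, and $\mu(W)=\lambda(W^*)$.

Let $\mc C$ be a countable family of closed subsets of $K$. Include each $C\in\mc C$ in a countable intersection of clopen sets $\widetilde C$ of the same measure. Choose $\xi$ such that $\mc D_\xi$ contains all the sets $\widetilde C^*$, and let $W=\{x\in K:x(\xi)=0\}$. Then $W^*=2^\omega\setm s_\xi^{-1}O_\xi\supset F_\xi$.

If $C\in\mc C$ and $C\subs W$, then $\widetilde C^*\cap s_\xi^{-1}O_\xi$ is null. By (2), so is $\widetilde C^*\cap F_\xi$. Therefore $\mu(C)\le\mu(W)-\lambda(F_\xi)$, and $\mc C$ does not determine $\mu$.

\smallskip
\emph{The space $P(K^\omega)$ is countably tight.} Put
$$J_\xi=\{x\in K:x(\xi)=1,\ \rho(x)\in F_\xi\}.$$
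By (1), we have $x(\xi)=1$ iff exactly one of $x\res\xi\in O_\xi$ and $x\in J_\xi$ holds. If $x\in J_\xi$, then $x\res\xi$ is in the range of $s_\xi$, so $x\notin J_\eta$ for $\eta<\xi$. Thus the closed sets $J_\xi$ are pairwise disjoint.

Let $\rho$ act coordinatewise on $K^\omega$, and let $X$ be a fibre of the induced map $P(K^\omega)\to P((2^\omega)^\omega)$. Consider the sets
$$E=\rho^{-1}V\cap\{x\in K^\omega:x_i\in J_{\xi(i)}\text{ for }i\in e\},$$
where $V\subs(2^\omega)^\omega$ is clopen, $e\subs\omega$ is finite, and $\xi(i)<\omega_1$. Each $E$ is the intersection of a clopen set with the $\rho$-preimage of a closed set. All members of $X$ have the same image under $\rho$, so $\nu\mapsto\nu(E)$ is continuous on $X$. By the disjointness of the $J_\xi$, each $\nu$ vanishes on all but countably many $E$.

The sets $E$ are closed under finite intersections. By induction on $\xi$, the $\sigma$-algebra they generate contains every set $\{x:x_i(\xi)=1\}$, and hence every clopen set. So the maps $\nu\mapsto\nu(E)$ separate the points of $X$. They therefore embed $X$ in a $\Sigma$-product of intervals, and $X$ is countably tight. A compactum that maps onto a metrizable space with countably tight fibres is countably tight \cite[3.12.8]{En}, so this applies to $P(K^\omega)$.

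\smallskip
\emph{The space $P(K^\omega)$ is Fr\'echet--Urysohn.} Let $\nu\in\overline\Lambda$, where we may now assume that $\Lambda$ is countable. There is $\eta<\omega_1$ such that all marginals of all measures in $\Lambda\cup\{\nu\}$ vanish on each $J_\xi$ with $\xi\ge\eta$. Each of these measures is then the lifting of its projection to $K_\eta^\omega$.

The triple formed by $\eta$ and these projections was considered at some stage $\xi\ge\eta$. Projection to $P(K_\xi^\omega)$ is continuous, so a sequence was marked at that stage. By (3), its lifting to $P(K^\omega)$ is a sequence from $\Lambda$ that converges to $\nu$.

Finally, $P(K)$ embeds in $P(K^\omega)$, so it is Fr\'echet--Urysohn as well.
\end{proof}

Theorems \ref{tm:main} and \ref{tm:CH} show that both versions of the problem of Plebanek and Sobota are independent of ZFC, provided that a supercompact cardinal is consistent. The same holds with ``countably tight'' in place of ``Fr\'echet--Urysohn''.

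\end{document}
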